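# Global Charged Fixed Point Potentials in the Abelian Higgs Model down to One Flavor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charged fixed points of the Abelian Higgs model with $N$ flavors are studied with the functional renormalization group, in the local potential approximation with wave function renormalizations (LPA′). A recent numerical study found global fixed point potentials in $d=3$ only for $N\gtrsim1.5$, which leaves out the superconductor. We keep its truncation, gauge and regulator, but evaluate the anomalous dimensions and the Ward-Takahashi identity at vanishing field, retaining the scalar mass there. We prove that the resulting equations have a global charged fixed point in $d=3$ for every $N>1/2$. The solution at $N=1$ is connected to the critical fixed point of the large-$N$ theory. The proof uses neither a field expansion nor numerical integration. It also gives existence at large $N$ for all $2<d<4$, with either choice of evaluation point, and it recovers the threshold $N=182.95$ as $d\to4$.

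## I. Introduction

The Abelian Higgs model couples $N$ complex scalars to a $U(1)$ gauge field. For $N=1$ and $d=3$ it is the Ginzburg-Landau theory of superconductors. A continuous transition with critical gauge fluctuations requires a charged fixed point of the renormalization group (RG), and the question is for which $N$ one exists.

At leading order in $\epsilon=4-d$ the answer is $N>182.95$ [1]. Resummation of the four-loop series lowers the three-dimensional threshold to about 12 [2], and simulations of multicomponent lattice models give $7(2)$ [3]. For $N=1$, however, duality and simulations show that strongly type-II superconductors have a continuous transition [4]. The $\epsilon$ expansion misses it.

The functional RG (FRG) [5] works directly in $d=3$. Bergerhoff et al. [6] found charged fixed points for all $N\ge1$ with polynomial potentials of up to eighth order in the field. Fejős and Hatsuda [7] found them with a quartic potential, by attaching the regulator to eigenmodes of the propagator. With a regulator attached to the original fields they needed $N>68$. A solution of a polynomial truncation need not extend to all field values, so these results do not establish a fixed point potential.

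Global potentials were first computed by Fejős and Yabunaka [8], who solved the LPA′ equations on a grid. In $d=3$ their critical fixed point $C_+$ disappears at $N_c\simeq1.5$. If the photon mass is dropped, it survives to $N\simeq1.006$, where the charge diverges. They expected a better approximation to give $N_c<1$.

Here we obtain $N_c\le1/2$ in $d=3$, with a proof. The only change from Ref. [8] is the background in which the field-independent parameters of the truncation are read off. To our knowledge, this gives the first global charged potential at $N=1$ and the first existence proof for such a potential at finite $N$.

Shooting in the mass at the origin is standard for ungauged models [9], where existence theorems are due to Felder and Lima [10]. We use it in the classical form with two open sets of initial data [11]. The new difficulty is that photon loops can drive the quartic coupling negative, so that the usual classification of solutions by their oscillations fails. We replace it by an explicit lower barrier for $V''$.

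Sec. II defines the model and the truncation. Secs. III and IV derive the flow equations and the photon mass. Sec. V contains the existence theorems, and Sec. VI summarizes. The longer calculations are in three appendices.

## II. Abelian Higgs model

Let $\phi$ have $N$ complex components and let $\rho=\phi^\dagger\phi$. The LPA′ ansatz of Ref. [8] for the effective action is

$$
\Gamma_k=\int_x\Big[Z_\phi|(\partial_i-ieA_i)\phi|^2+V_k(\rho)+\frac{Z_A}{4}F_{ij}F_{ij}+\frac{m_A^2}{2}A_iA_i\Big]+\text{gauge fixing}.\tag{1}
$$

It is used in the Landau gauge and has the identity $Z_e=Z_\phi$ built in. Each field is regulated by its $Z$ factor times $R_k(q)=(k^2-q^2)\Theta(k^2-q^2)$ [12].

The parameters $Z_\phi$, $Z_A$ and $m_A^2$ do not depend on $\rho$, but the loops that determine them do. A background must therefore be chosen. Ref. [8] takes the minimum of $V_k$, and we take $\rho=0$. The symmetric background was also used in Ref. [7], with the scalar mass set to zero. We keep this mass, which is of order one at the fixed point.

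## III. Flow equations

Let $\Omega_d=2/[(4\pi)^{d/2}\Gamma(d/2)]$. From now on $\rho$, $V$ and $e^2$ denote the dimensionless quantities

$$
\frac{d}{\Omega_d}Z_\phi k^{2-d}\rho,\qquad \frac{d}{\Omega_d}k^{-d}V_k,\qquad \frac{\Omega_d}{d}\frac{k^{d-4}e^2}{Z_A}.
$$

We also write

$$
\mu=1+\frac{m_A^2}{Z_Ak^2},\qquad a=1+V'(0),\qquad \eta=-k\partial_k\ln Z_\phi,\qquad \eta_A=-k\partial_k\ln Z_A .
$$

The Wetterich equation [5] gives the same flows of the charge and the potential as in Ref. [8]. These are $k\partial_ke^2=(\eta_A-\epsilon)e^2$ and

$$
\begin{aligned}
k\partial_kV={}&-dV+(d-2+\eta)\rho V'+\Big(1-\frac{\eta_A}{d+2}\Big)\frac{d-1}{\mu+2e^2\rho}\\
&+\Big(1-\frac{\eta}{d+2}\Big)\Big[\frac{2N-1}{1+V'}+\frac1{1+V'+2\rho V''}\Big].
\end{aligned}\tag{2}
$$

At $\rho=0$, in units $k=1$, the scalar and transverse photon propagators are

$$
D=\frac1{q^2+R+a-1},\qquad D_A=\frac1{q^2+R+\mu-1}.
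$$

They equal $1/a$ and $1/\mu$ for $q<1$. Let $\tilde\partial_k$ act on the regulator only. Inserting the regulator derivative of a field with anomalous dimension $\eta_i$ then gives the integral $2\Omega_d(d+2-\eta_i)/[d(d+2)]$.

Cubic scalar vertices vanish at $\rho=0$, so only photon exchange contributes to $\eta$:

$$
\eta=\frac{4(d-1)e^2}{\Omega_d}\,k\tilde\partial_k\!\int_qD_AD
=-\frac{8(d-1)e^2}{d(d+2)}\Big[\frac{d+2-\eta_A}{\mu^2a}+\frac{d+2-\eta}{\mu a^2}\Big].\tag{3}
$$

For $\eta_A$ we expand the transverse part of the scalar bubble $\int_q(2q+p)_i(2q+p)_jD(q)D(q+p)$ to order $p^2$. After one integration by parts in $x=q^2$,

$$
\eta_A=-\frac{4Ne^2}{d+2}\,k\tilde\partial_k\!\int_0^\infty\! dx\,x^{d/2+1}(\partial_xD)^2=\frac{8Ne^2}{(d+2)a^4}.\tag{4}
$$

In the last step $\partial_xD$ vanishes below the cutoff, which therefore enters only as the lower limit of integration. For $a=1$, Eqs. (3) and (4) reduce to the formulas of Ref. [8] with the minimum placed at the origin.

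## IV. Modified Ward-Takahashi identity

The regulator breaks gauge invariance, and the photon mass is fixed by the modified Ward-Takahashi identity. At $\rho=0$, the part of this identity linear in the gauge field (Appendix A of Ref. [8]) reads

$$
(\mu-1)p_i=-\frac{2Nd\,e^2}{\Omega_d}\int_q(2q+p)_iR(q)D(q)D(q+p)+O(p^3).
$$

Since $D$ is constant on the support of $R$, it gives $\mu=1-4Ne^2/[(d+2)a^2]$.

A charged fixed point has $\eta_A=\epsilon$. With $\zeta=-\eta$ and $t=a/\mu$, all parameters become functions of $a$:

$$
e^2=\frac{\epsilon(d+2)a^4}{8N},\qquad \mu=1-\frac{\epsilon a^2}{2},\qquad
\zeta=\frac{\epsilon(d-1)at}{dN}\big[2(d-1)t+d+2+\zeta\big].\tag{5}
$$

The last relation is linear in $\zeta$. Its solution increases continuously from zero with $a$, and we use it only while $\zeta\le d-2$.

Eq. (5) shows why the background matters. At the minimum and for $N=1$, the radial mass suppresses the polarization loop, and $\eta_A=\epsilon$ requires a large charge. At the origin, $a<1$ enhances the loop and the charge stays small.

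## V. Global fixed point solutions

Introduce the abbreviations

$$
n=2N,\quad b=2+\zeta,\quad \delta=d-2-\zeta,\quad \omega=\epsilon+2\zeta,\quad c=1+\frac{\zeta}{d+2},
$$

which satisfy $b+\delta=d$ and $b-\delta=\omega$. We also put

$$
u=V',\qquad s=1+u,\qquad v=V'',\qquad H=s+2\rho v .
$$

The fixed point equation is

$$
\frac cH=E\equiv dV-\delta\rho u-G(\rho)-\frac{c(n-1)}s,\qquad
G(\rho)=\frac{2(d-1)^2}{(d+2)(\mu+2e^2\rho)}.\tag{6}
$$

A solution is called *global* if it is analytic on $0\le\rho<\infty$ and $\mu$, $s$ and $H$ are positive.

**Theorem 1.** *In $d=3$, Eqs. (5) and (6) have a global solution for every real $N>1/2$. It satisfies $1/60<a<0.7$, $e^2>0$, $-1<\eta<0$ and $V''>0$. The potential has a single minimum, at some $\rho_0>0$, and $V=C\rho^{3/(1+\eta)}+o(1)$ at large field, with $C>0$.*

*These solutions contain connected sets joining $N=1$ to arbitrarily large $N$. As $N\to\infty$, their rescaled potentials converge to the large-$N$ Wilson-Fisher potential.*

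**Theorem 2.** *For every $2<d<4$, a global charged solution exists at all sufficiently large $N$. This holds both for Eq. (5) and for the prescription of Ref. [8]. For Eq. (5), a solution also exists at any fixed $N>90+24\sqrt{15}\simeq182.95$ if $d$ is close enough to 4.*

We first treat Eq. (6) for general parameters with $n>1$, $\delta\ge0$, $e^2\ge0$ and $b,c,\mu>0$.

Regularity at the origin requires $dV(0)=G(0)+cn/a$. Writing $V=V(0)+\rho w$ turns Eq. (6) into

$$
\rho w'=u-w,\qquad 2\rho u'=c/E-s .
$$

The right-hand sides vanish at the initial point, and the linearized system has eigenvalues $-1$ and $-n/2$. Neither is a positive integer. By the Briot-Bouquet theorem, each $a>0$ therefore gives a unique solution analytic at $\rho=0$, and this solution depends continuously on all parameters. We continue it for as long as $s>0$ and $E>0$.

Differentiating Eq. (6) gives

$$
bu=\delta\rho v+G'-c\Big[\frac{(n-1)v}{s^2}+\frac{3v+2\rho v'}{H^2}\Big].\tag{7}
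$$

The photon term is decreasing and convex. With $g_1=-G'(0)$ and $g_2=G''(0)$, it obeys $0\le-G'\le g_1$ and $0\le G''\le g_2$. At the origin, Eq. (7) becomes

$$
c(n+2)v(0)/a^2=b(1-a)-g_1.\tag{8}
$$

While $v>0$, we have $0<E\le c/s$ and can use the inverse function $\rho=r(s)$. The definition of $E$ then gives

$$
E+\frac{c(n-1)}s+G=\frac{cn}a+G(0)+\int_a^s\big[b(\sigma-1)r'(\sigma)-\delta r(\sigma)\big]d\sigma.\tag{9}
$$

We compare $v$ with a function

$$
L(s)=\frac{s^2}{\alpha+\beta s^2},\qquad j=\frac{sL'}{L}\in[0,2],
$$

where $\alpha\ge0$ and $\beta>0$. We call $L$ a *barrier* if

$$
\Delta(s)\equiv\omega L-L'\,[b(s-1)+g_1]-g_2-\frac{2c(n+8-j)L^2}{s^3}>0\quad\text{for all }s\ge a.\tag{10}
$$

Let $F=v-L(s)$. Appendix A shows that a solution cannot touch a barrier from above: if $F\ge0$ on its whole interval of existence, then $F>0$ there. Every solution thus belongs to exactly one of three classes:

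- $\mathcal A$: $F>0$ throughout, and $s$ is bounded.
- $\mathcal B$: $F<0$ somewhere.
- $\mathcal C$: $F>0$ throughout, and $s\to\infty$.

**Lemma 1.** *The classes $\mathcal A$ and $\mathcal B$ are open in the parameters. If $\delta=0$, the solution is in $\mathcal B$. Solutions in $\mathcal C$ are global and, for $e^2>0$, obey $V=C\rho^{d/\delta}+o(1)$ with $C>0$.*

*Proof.* Openness of $\mathcal B$ follows from continuous dependence.

In $\mathcal A$ we have $v>L(a)>0$ with $s$ bounded, so the solution ends at finite $\rho$. There $V$ and $s$ converge, and $E$ must tend to zero, since otherwise the solution could be continued. With $s$ as the independent variable, the equations are

$$
r'=\frac{2rE}{c-sE},\qquad \frac{dV}{ds}=(s-1)r' .
$$

They are regular at $E=0$, and

$$
\frac{dE}{ds}=(bu-G')r'+\frac{c(n-1)}{s^2}-\delta r.\tag{11}
$$

Suppose $dE/ds$ vanished at the end point. Then $r'=r''=0$ there, so $d^2E/ds^2=-2c(n-1)/s^3<0$. This would make $E$ negative just before the end point. Hence $dE/ds<0$, which by Eq. (11) requires $\delta>0$.

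This simple zero of $E$ persists under small changes of the parameters. Near it $v=1/r'$ is large, so $F>0$. On the remaining compact interval, $F>0$ persists by continuity. Thus $\mathcal A$ is open.

In $\mathcal C$ we have $0<E\le c/s\to0$. For $\delta=0$ this is impossible, because Eq. (11) makes $E$ increase once $u>0$. So $\delta=0$ leaves only $\mathcal B$.

For $\delta>0$, the inequality $E>0$ implies $\delta\rho V'<dV$. This bounds $V$ and $V'$ on bounded intervals, so $s\to\infty$ forces $\rho\to\infty$. Finally, for $e^2>0$,

$$
dV-\delta\rho V'=G+c(n-1)/s+E\to0 .
$$

Integration gives $V=C\rho^{d/\delta}+o(1)$, and $C>0$ because $V'\to\infty$. ∎

**Lemma 2.** *The solution is in $\mathcal A$ if $\delta(1/a-4)\ge16d$ and*

$$
g_1+c(n+2)L(s)/s^2<b/2\qquad\text{for }a\le s\le1/2.\tag{12}
$$

*Proof.* Eqs. (8) and (12) give $F(0)>0$. At a first zero of $F$ we would have $v=L$ and $v'\le LL'$. With $x=2\rho L/s$, Eq. (7) would then imply

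$$
b(1-s)\le g_1+\frac{cL}{s^2}\Big[n-1+\frac{3+jx}{(1+x)^2}\Big]\le g_1+\frac{c(n+2)L}{s^2}.
$$

By Eq. (12), this cannot happen while $s\le1/2$.

Suppose that $s$ reaches $1/2$. At $s=1/4$ we have $E+c(n-1)/s\le4cn$ and $G\le G(0)$, so Eq. (9) gives

$$
cn(1/a-4)\le(b+\delta)\,r(1/4)=d\,r(1/4).
$$

Between $s=1/4$ and $s=1/2$ we have $bu-G'<0$. By Eq. (11), the positive quantity $E+c(n-1)/s$ therefore drops by at least $\delta\,r(1/4)/4$. Hence $\delta\,r(1/4)<16cn$. The two inequalities give $\delta(1/a-4)<16d$, a contradiction. So $s$ stays below $1/2$ and $F$ stays positive. ∎

*Proof of Theorem 1.* Let $a_1$ be the smaller of $0.7$ and the value of $a$ at which $\zeta=1$. For $0<a\le a_1$, choose

$$
L=\frac{\kappa s^2}{1+\lambda s^2},\qquad \lambda=\frac1{1+2\zeta},\qquad \kappa=\frac{K}{2c(n+7)},\qquad K=1.8+0.62\,\zeta.\tag{13}
$$

Appendix B shows that Eqs. (10) and (12) hold on this whole range. It also shows that $F(0)<0$ at $a=0.7$ whenever $a_1=0.7$.

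At $a=1/60$, Eq. (5) gives $\zeta<0.003$, so Lemma 2 places the solution in $\mathcal A$. At $a=a_1$, either $\delta=0$ or $F(0)<0$, so the solution is in $\mathcal B$. An interval cannot be covered by two disjoint nonempty open sets. Some $a\in(1/60,a_1)$ therefore lies in $\mathcal C$. Lemma 1, together with $v>0$ and $u(0)<0$, gives the stated properties.

Now let $N$ vary in $[1,N']$. The region $1/60\le a\le a_1(N)$ is a topological rectangle, and the closed set $\mathcal C$ separates two of its opposite sides. Such a set contains a connected subset joining the other two sides, $N=1$ and $N=N'$.

Finally, let $N\to\infty$, so that $\zeta\to0$. The bound $0<r'<1/L$ makes the functions $r/n$ uniformly Lipschitz. Divide Eq. (9) by $n$. Any subsequential limit $\varrho$ of $r/n$ then satisfies

$$
2(s-1)\varrho'-\varrho=-1/s^2 .
$$

The homogeneous solution $|s-1|^{1/2}$ is not Lipschitz at $s=1$, so the limit is unique:

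$$
\varrho=1+\tfrac32\sqrt u\,\arctan\sqrt u+\frac{u}{2(1+u)},\tag{14}
$$

continued analytically to $u<0$. This is the Wilson-Fisher potential, which is also the large-$N$ limit of $C_+$ in Ref. [8]. ∎

For $N=1$ one has $a_1<0.42$, so the fixed point satisfies $V'(0)<-0.58$ and $e^2<0.02$.

Existence at $N=1$ does not depend on keeping the photon mass. Setting $\mu=1$ lowers $t$, which preserves the upper bounds in Appendix B. For $N\le2.8$, the value $\zeta=1$ is then still reached before $a=0.7$, and the same proof applies. In particular the charge remains finite at $N=1$, whereas it diverges at $N\simeq1.006$ in the massless variant of Ref. [8].

The large-$N$ limit also tests the choice of background. The zero of Eq. (14) lies at $a\simeq0.612$, and Eq. (5) then gives $\eta\simeq-2.46/N$. The exact result is $-20/(\pi^2N)\simeq-2.03/N$ [1]. Evaluation at the minimum gives $-1.28/N$ (Appendix C). For this quantity the origin is the more accurate choice.

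*Proof of Theorem 2.* Take the constant function $L=\omega a^3/[4c(n+8)]$. It is a barrier if

$$
\omega^2a^3>8c(n+8)g_2 .\tag{15}
$$

For the prescription (5),

$$
g_2=\frac{\epsilon^2(d-1)^2(d+2)a^8}{4N^2\mu^3},
$$

and $\mu\ge(d-2)/2$ for $a\le1$. Small $a$ lies in $\mathcal A$ by Lemma 2, since $g_1\to0$ and $c(n+2)L/s^2\le\omega a/4$. The value $a=1$ lies in $\mathcal B$ by Eq. (8). A global solution therefore exists whenever Eq. (15) and $\delta>0$ hold on $0<a\le1$.

At fixed $d$, both conditions hold for large $N$. At fixed $N$ and $d\to4$, we have $\delta\to2$, and Eq. (15) tends uniformly to

$$
\frac{216(N+4)a^5}{[N+9a^2(1+a)]^2}<1 .
$$

For $N>18$ the left side increases on $(0,1]$. At $a=1$ the condition is $N^2-180N-540>0$, the one-loop condition of Ref. [1]. The prescription of Ref. [8] is treated in Appendix C. ∎

## VI. Summary

We proved that the LPA′ of the three-dimensional Abelian Higgs model has a global charged fixed point for every $N>1/2$, when its parameters are evaluated at vanishing field. This lowers the threshold for global potentials from the numerical value $N_c\simeq1.5$ to below the superconducting case. The result holds with the unmodified Wetterich equation and with the photon mass required by the Ward-Takahashi identity.

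The theorems concern the truncated equations, not the exact field theory. They do not contradict the numerical threshold of Ref. [8], which belongs to a different evaluation point. They show that the absence of a solution at $N=1$ found there is not a property of the LPA′ itself.

Several questions remain open. We identify the solution with $C_+$ through its shape and its connection to large $N$, but we have not proved uniqueness or counted its relevant directions. We have not constructed the second charged fixed point needed for a tricritical point. Like Refs. [6–8], we also find fixed points at small $N\ge2$, where simulations see first-order transitions [3]. Making $Z_\phi$ and $Z_A$ field dependent would remove the choice of background and is the natural next step.

## Appendix A: The barrier property

Suppose $F\ge0$ throughout, so that $v>0$ and $s\ge a$. Differentiating Eq. (7) gives

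$$
\omega v=\delta\rho v'+G''-c\Big[(n-1)\Big(\frac{v'}{s^2}-\frac{2v^2}{s^3}\Big)+\frac{5v'+2\rho v''}{H^2}-\frac{2(3v+2\rho v')^2}{H^3}\Big].\tag{A1}
$$

At a zero of $F$ with $\rho>0$, we have $v=L$, $v'=LL'$ and

$$
F''=v''-LL'^2-L^2L''\ge0 .
$$

Subtracting $L'$ times Eq. (7) from Eq. (A1) eliminates $\delta$ and leaves

$$
\frac{2c\rho F''}{H^2}=-\omega L+L'(bu-G')+G''+\frac{2cL^2}{s^3}(n-1+\Phi).\tag{A2}
$$

Here, with $x=2\rho L/s$,

$$
\Phi=\frac{(3+jx)^2}{(1+x)^3}-\frac{j+x\,s^2L''/(2L)}{(1+x)^2}.
$$

Our functions $L$ obey $s^2L''/L=2j^2-3j$. In terms of $y=1/(1+x)\in(0,1]$,

$$
\Phi=\tfrac32j\,y+j\big(\tfrac72-j\big)y^2+(3-j)^2y^3 .
$$

All three coefficients are nonnegative, so $\Phi$ is at most its value $9-j$ at $y=1$. Since $L'\ge0$, the right side of Eq. (A2) is at most $-\Delta(s)<0$. This contradicts $F''\ge0$.

If instead $F(0)=0$, Eq. (A1) at $\rho=0$ reads

$$
\omega L=g_2-\frac{c(n+4)v'}{a^2}+\frac{2c(n+8)L^2}{a^3}.
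$$

Combined with Eq. (8), it gives $c(n+4)F'(0)/a^2=-\Delta(a)<0$. This again contradicts $F\ge0$.

## Appendix B: Inequalities in three dimensions

Throughout this appendix, $0<a\le0.7$, $0<\zeta\le1$ and $t\le0.7/0.755$.

*Bounds on the photon term.* Let $W=4t+5+\zeta$. Eq. (5) gives $1/N=3\zeta/(2atW)$. Since $g_1=2a^2t^2/N$ and $g_2=5a^5t^3/N^2$,

$$
g_1=\frac{3at\zeta}W,\qquad (n+7)g_2=\frac{15a^4t^2\zeta}W+\frac{315a^3t\zeta^2}{4W^2}.
$$

At fixed $\zeta$, both expressions increase with $a$ and $t$, and so does $(n+7)g_2/a$. Inserting the largest values of $a$ and $t$, for which $W=8.7086\ldots+\zeta$, we find

$$
g_1\le0.224\,\zeta,\qquad (n+7)g_2\le\frac{0.3555\,\zeta(1+1.044\zeta)}{(1+0.114\zeta)^2}.
$$

Because $c\le(1+0.114\zeta)^2$, the ratio $J=g_2/\kappa$ obeys

$$
J\le\frac{0.711\,\zeta(1+1.044\zeta)}K\le0.601\,\zeta,\qquad \frac Ja\le0.86.\tag{B1}
$$

*The barrier condition.* Multiply Eq. (10) by $s(1+\lambda s^2)/L$ and use $\omega\lambda=1$. It becomes

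$$
K+2c\kappa(1-j)+2g_1+Jh(s)<2+2\zeta+(s-1)^2(s+2),\tag{B2}
$$

where $h=(1+\lambda s^2)^2/s$ and $j=2/(1+\lambda s^2)$.

We have $h(1)=4(1+\zeta)^2/(1+2\zeta)^2$. Eq. (B1) then implies $Jh(1)\le0.16+0.93\zeta$, because

$$
\begin{aligned}
&(0.16+0.93\zeta)K(1+2\zeta)^2-2.844\,\zeta(1+1.044\zeta)(1+\zeta)^2\\
&\qquad\ge0.288+0.08\zeta+0.16\zeta^2+0.61\zeta^3-0.67\zeta^4>0 .
\end{aligned}
$$

Thus $K+2g_1+Jh(1)\le1.96+2\zeta$. With $z=s-1$, it remains to show that

$$
X\equiv2c\kappa(1-j)+J[h(s)-h(1)]-z^2(s+2)<0.04 .
$$

We use the exact expansion

$$
h(s)-h(1)=h'(1)z+z^2\Big[\frac1s+\lambda^2(s+2)\Big],\qquad h'(1)=\frac{4(1-\zeta^2)}{(1+2\zeta)^2}.
$$

From Eq. (B1) and $8\zeta\le(1+2\zeta)^2$, we get $0\le Jh'(1)\le0.301(1-\zeta^2)$ and $J\lambda^2\le0.076$.

For $a\le s\le1$, we have $j\ge1$, $z\le0$ and $J/s+J\lambda^2(s+2)<s+2$. Hence $X\le0$.

For $s\ge1$, we have $1-j\le(s^2-1)/(s^2+1)\le z$ and $2c\kappa\le K/8$. Hence

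$$
X\le\big[K/8+0.301(1-\zeta^2)\big]z-(3\times0.924-0.601)z^2\le0.54z-2.17z^2<0.034 .
$$

This proves Eq. (B2).

*Condition (12).* Since $c(n+2)L/s^2<K/2$, the left side of Eq. (12) is below $0.9+0.534\zeta$. This is less than $1+\zeta/2=b/2$.

*The end point $a=0.7$.* By Eq. (8), $F(0)<0$ is equivalent to

$$
2(1+0.49\lambda)(0.3b-g_1)\frac{n+7}{n+2}<K .
$$

Here $t=0.7/0.755$, and the formulas for $g_1$ and $1/N$ give

$$
g_1\ge0.2\,\zeta,\qquad \frac{n+7}{n+2}\le\frac{1+1.044\zeta}{1+0.38\zeta}.
$$

The claim follows from

$$
\begin{aligned}
&K(1+0.38\zeta)(1+2\zeta)-2(1.49+2\zeta)(0.6+0.1\zeta)(1+1.044\zeta)\\
&\qquad\ge0.012+\zeta\,(0.339-0.374\zeta+0.053\zeta^2)>0 .
\end{aligned}
$$

The last bracket decreases on $[0,1]$ and equals $0.018$ at $\zeta=1$.

## Appendix C: Evaluation at the minimum

Let $\Lambda=1+2\rho_0V''(\rho_0)$ and $Y=\mu+2e^2\rho_0$. In our units, the conditions that replace Eq. (5) in Ref. [8] are

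$$
\begin{aligned}
\eta&=-\frac{8(d-1)e^2}{d(d+2)}\,\frac{2d-2+(d+2-\eta)Y}{Y^2}+\frac{(1-1/\Lambda)^2}{\rho_0},\\
Ne^2&=\frac{\epsilon(d+2)N}{8M},\qquad \mu=1-\frac{\epsilon\,(N-1+1/\Lambda)}{2M},
\end{aligned}\tag{C1}
$$

where

$$
M=N-1+\frac1{\Lambda^2}\Big[1+\frac{(Y-\mu)\,[d(d+1)-(d-\eta)Y]}{dY^2}\Big].
$$

In $d=3$ at large $N$, Eq. (14) gives $\rho_0=2N$, $\Lambda=2$ and $Y=3$. Then $N\eta\to-38/27+1/8\simeq-1.28$, as quoted in Sec. V.

To prove existence, treat $(\eta,Ne^2,\mu)$ as independent parameters in the box

$$
Q:\qquad|\eta|\le N^{-1/2},\qquad 0\le Ne^2\le d+2,\qquad (d-2)/4\le\mu\le1 .
$$

Let $a\in[a_0,1]$, with $a_0$ small and independent of $N$. On $Q$ we have $g_1=O(1/N)$ and $g_2=O(1/N^2)$. For large $N$, Eq. (15) therefore holds, the face $a=a_0$ lies in $\mathcal A$, and the face $a=1$ lies in $\mathcal B$.

On the closed set $\mathcal C$, the inequality $F(0)>0$ and Eq. (8) give $1/a-1>\omega/(12b)$. Eq. (9) at $s=1$ gives $d\rho_0\ge cn(1/a-1)$. Thus $1/\rho_0=O(1/N)$. Moreover $\Lambda\ge1$ and $Y\ge\mu$, so $M=N+O(1)$.

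The right sides of Eq. (C1) hence define a continuous map $T$ on $\mathcal C$, with

$$
T=\Big(0,\ \frac{\epsilon(d+2)}8,\ \frac{d-2}2\Big)+O(1/N)
$$

uniformly. For large $N$ its values lie in $Q$. By Tietze's theorem, it extends to a continuous map from $[a_0,1]\times Q$ into $Q$.

Let $f$ be the distance to the complement of $\mathcal A$ minus the distance to the complement of $\mathcal B$. It is positive on $\mathcal A$, negative on $\mathcal B$ and zero on $\mathcal C$. Send $a$ to $a+f$, clipped to $[a_0,1]$, and send the other three parameters to $T$. By Brouwer's theorem, this map has a fixed point.

The signs of $f$ on the two faces force $f=0$ at that point. It therefore lies in $\mathcal C$ and satisfies Eq. (C1), with $e^2>0$. This completes the proof of Theorem 2.
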